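\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[capitalize]{cleveref}
\usepackage{algorithm,algpseudocode}

\newcommand{\greed}{\mathcal{G}_{S}}
\newcommand{\coup}{\mathcal{C}}
\newcommand{\opt}{\mathrm{OPT}_{S}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\begin{document}
\allowdisplaybreaks
\title{A Sharp Approximation Guarantee for Greedy Minimum Entropy Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The greedy algorithm for minimum entropy coupling repeatedly adds a state of the largest possible mass to a joint distribution with marginals $S=\{p_1,\dots,p_m\}$. It was shown to be within $\log_2(e)\approx1.44$ bits of the optimum by [Compton, ISIT '22], and then within $1.22$ bits by [Compton et al., AISTATS '23]. We prove that it is always within $\kappa\approx1.1179$ bits, where $\kappa$ is an explicit constant. The guarantee holds however ties between states of equal mass are broken, and in this generality $\kappa$ is the exact worst case. For the particular tie-breaking rule of [Kocaoglu et al., AAAI '17], we construct instances where more than $1.013$ bits are lost. The worst case of that rule is thus determined to within $0.105$ bits, and it is not a $1$-additive approximation.
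\end{abstract}

\section{Introduction}
Let $S=\{p_1,\dots,p_m\}$ be a set of distributions with at most $n$ states each. A coupling of $S$ is a joint distribution with these marginals, and the minimum entropy coupling problem asks for a coupling $\opt$ of least Shannon entropy.

The problem appears in causal inference \cite{kocaoglu17a,kocaoglu17b}, random number generation \cite{li21} and steganography \cite{dewitt23}. The cited works on causal inference and steganography compute their couplings with the greedy algorithm of \cite{kocaoglu17a}.

Finding $\opt$ is NP-hard \cite{kovacevic15}. The algorithms of \cite{cicalese19} and \cite{li21} lose at most $\lceil\log m\rceil$ and $2$ bits, respectively. For the greedy algorithm, Rossi \cite{rossi19} proved a loss of at most $1$ bit when $m=2$. Compton \cite{compton22} proved $\log_2(e)$ bits for all $m$, and showed that comparison with the majorization lower bound $H(\bigwedge S)$ can give nothing better. Using the stronger profile lower bound (see also \cite{shkel23}), Compton, Katz, Qi, Greenewald and Kocaoglu \cite{compton23} obtained $\log_2(e)/e\approx0.53$ for $m=2$ and $(1+\log_2 e)/2\approx1.22$ for all $m$. To our knowledge these are the best guarantees for the greedy algorithm.

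Other algorithms achieve any additive error $\varepsilon>0$, in time exponential in a power of $1/\varepsilon$. This was shown by Compton \cite{compton25} for constant $m$ and by Wang \cite{wang26} for all $m$. Those results leave open how much the greedy algorithm itself can lose.

\emph{Our Contributions: }
Let $s=1.16170\ldots$ be the positive root of $2s^3+s^2-3s-1$, and put
\begin{equation}\label{eq:kappa}
c_*=s-\frac12+\ln\frac{2s+2}{s(2s+1)},\qquad \kappa=\frac{c_*}{\ln2}.
\end{equation}
Numerically, $c_*\approx0.77487$ and $\kappa\approx1.1179$. In \cref{sec:char}, we compare the greedy coupling directly with an arbitrary coupling at each threshold of mass. In \cref{sec:harmonic}, we build a class of instances on which this comparison loses almost nothing. In \cref{sec:main}, we prove that every greedy coupling is within $\kappa$ bits of the optimum, and that no smaller constant has this property. The instances showing the latter use unfavorable tie-breaking. In \cref{sec:rule}, we show that the tie-breaking rule of \cite{kocaoglu17a} can still lose more than $1.013$ bits. We do not determine the exact constant for that rule.

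\begin{table}[htbp]
\caption{Worst-Case Loss of Greedy Coupling for General $m$ (bits)}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Ties}&\textbf{Upper (prior)}&\textbf{Upper (now)}&\textbf{Lower (now)}\\
\hline
As in \cite{kocaoglu17a}&$1.44$ \cite{compton22}, $1.22$ \cite{compton23}&$\kappa\approx1.118$&$1.013$\\
\hline
Arbitrary&--&$\kappa\approx1.118$&$\kappa\approx1.118$\\
\hline
\end{tabular}
\end{table}

\section{Background}
\emph{Notation: }
Entropy $H$ is measured in bits, $\ln$ is the natural logarithm, and $x_+=\max(x,0)$. Our constructions use unnormalized distributions with a common total mass $Z$, which are to be divided by $Z$ at the end. For such a vector let $\Phi(q)=\sum_i q(i)\ln(1/q(i))$. Then
\begin{equation}\label{eq:normalize}
H(q'/Z)-H(q/Z)=\frac{\Phi(q')-\Phi(q)}{Z\ln2}.
\end{equation}

\emph{Greedy Minimum Entropy Coupling: }
A \emph{greedy coupling} is any output of \cref{alg:greedy}, and $\greed$ denotes its sequence of masses. The algorithm of \cite{kocaoglu17a}, which is the one analyzed in \cite{rossi19,compton22,compton23}, always lets $i_k$ be a largest remaining state of $p_k$. We call this the \emph{largest-state rule}.

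\begin{algorithm}[ht]
\small
\caption{Greedy Coupling (\cite{kocaoglu17a}, with ties left open)}
\label{alg:greedy}
\begin{algorithmic}[1]
\While{mass remains in $p_1,\dots,p_m$}
\State Choose $(i_1,\dots,i_m)$ maximizing $g=\min_k p_k(i_k)$.
\State Give the state $(i_1,\dots,i_m)$ mass $g$ and append $g$ to $\greed$.
\State Subtract $g$ from $p_k(i_k)$ for every $k$.
\EndWhile
\end{algorithmic}
\end{algorithm}

Under any rule, $g=\min_k\max_i p_k(i)$, and the allowed choices are exactly those with $p_k(i_k)\ge g$ for all $k$. Hence $\greed$ is non-increasing. Each step empties a state of some marginal, so no tuple is chosen twice and the output has entropy $H(\greed)$.

\emph{Coarsening: }
We say $p$ is a \emph{coarsening} of $q$ if it is obtained by partitioning the states of $q$ and adding up each part. Every $p\in S$ is a coarsening of every coupling of $S$. Conversely, if every $p\in S$ is a coarsening of $q$, then some coupling is a function of a sample from $q$, so $H(\opt)\le H(q)$.

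\section{Characterization of Greedy Coupling at a Threshold}\label{sec:char}
As in \cite{compton23}, we bound the mass that remains when the greedy states drop to size $y$, and later integrate over $y$. We depart from that work in two ways. We use the fact that each state of a marginal is a sum of states of the optimal coupling. We also charge part of the loss to the greedy coupling's own states. The charges are given by weight functions, a device familiar from bin packing \cite{johnson74}.

\begin{definition}
For $x\le1$ let $v(x)=w(x)=0$. For $x>1$ let
\[
v(x)=\max\{\tfrac12,\min(1,x-s)\},\qquad w(x)=(s-x)_+.
\]
\end{definition}

\begin{theorem}\label{thm:char}
For every greedy coupling $\greed$, every coupling $\coup$ of $S$, and every $y>0$,
\begin{multline*}
\sum_{i:\,\coup(i)>y}\coup(i)-\sum_{i:\,\greed(i)>y}\greed(i)\\
\le y\sum_i v\Big(\frac{\coup(i)}{y}\Big)+y\sum_i w\Big(\frac{\greed(i)}{y}\Big).
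\end{multline*}
\end{theorem}
\begin{proof}
Rescale all masses so that $y=1$. Stop the algorithm once it has created all of its states of mass greater than $1$. Either it has finished or its next state has mass at most $1$. In both cases there is a $p\in S$ in which every state has remaining mass at most $1$.

Fix a state of $p$. Let $A$ be the multiset of masses greater than $1$ that $\coup$ assigns to it, and let $G$ be the corresponding multiset for $\greed$. Write $\Delta=\sum_{a\in A}a-\sum_{g\in G}g$. This is at most the remaining mass of the state, so $\Delta\le1$.

\begin{claim}\label{claim:local}
$\Delta\le\sum_{a\in A}v(a)+\sum_{g\in G}w(g)$.
\end{claim}
\begin{proof}
If $A$ is empty, then $\Delta\le0$. If $|A|\ge2$, the right side is at least $1$. Suppose $A=\{a\}$. As $a>1\ge\Delta$, there is some $g\in G$, and
\[
\Delta\le\min(1,a-g)\le\min(1,a-s)+(s-g)_+ .
\]
This is at most $v(a)+w(g)$.
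\end{proof}
Summing \cref{claim:local} over the states of $p$ proves the theorem.
\end{proof}

\section{Greedy Coupling of Harmonic Sets}\label{sec:harmonic}
In \cref{thm:char}, a different marginal may be responsible for each threshold. This suggests fixing one distribution $q$ whose mass is spread evenly over many scales, and including one coarsening of $q$ for each step of the algorithm. We take $q$ to consist of $1,\frac12,\dots,\frac1N$ and some spare mass. The algorithm can then be made to postpone the spare mass until the smallest scale.

\begin{theorem}\label{thm:harmonic}
For every $0<c<c_*$ there is an integer $t_0$ such that the following holds for all $N>t_0$. Let $q$ consist of the masses $1,\frac12,\dots,\frac1N$ and $t_0$ spare masses equal to $c/t_0$. Then some finite set $S$ of coarsenings of $q$ has a greedy coupling with $\greed(i)=1/i$ for all $i\le N$.
\end{theorem}
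\begin{proof}
We first solve a continuous packing problem. Let $\mu$ be the probability measure $dx/x^2$ on $(1,\infty)$. A \emph{pattern} is a tuple $(a;g)$ or $(a,a';g)$ of numbers greater than $1$. Its \emph{surplus} is $a-g$ or $a+a'-g$, respectively.

\begin{lemma}\label{lem:patterns}
There is a measure $\lambda$ on patterns with surplus in $[\frac12,1]$ such that: the coordinates $a$ and $a'$ together have distribution at most $\mu$; the coordinate $g$ has distribution at most $\mu$; and the surplus has integral $c_*$.
\end{lemma}
\begin{proof}
Let $b=s+\frac12$ and $d=\frac{s+1}2$. The equation defining $s$ can be written in either of the forms
\begin{equation}\label{eq:s}
\frac1b+\frac1{s(s+1)}=1,\qquad \frac1{s+1}-\frac1{2b}=s-1.
\end{equation}
We divide the measure $\mu$ on the $a$-side among three families.

(i) For $b<a<s+1$, use $(a;g)$ with $\frac1g=\frac1a+\frac1{s(s+1)}$. By \eqref{eq:s}, $g$ has distribution $\mu$ restricted to $(1,s)$. The surplus $\frac{ag}{s(s+1)}$ increases from $b-1>\frac12$ to $1$. Its integral is $\ln\frac{s+1}b-\ln s$.

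(ii) For $a>s+1$, use $(a;a-1)$. The surplus has integral $\frac1{s+1}$, and $g+1$ has density $1/\sigma^2$ at each $\sigma>s+1$.

(iii) Pair up the values in $(1,b)$ as described below, and use $(a,a';a+a'-1)$. The surplus has integral $\frac12(1-\frac1b)$.

By \eqref{eq:s}, the three integrals add up to $c_*$. It remains to choose the pairing so that the sum $a+a'$ exceeds $s+1$ and has density at most $(\sigma-1)^{-2}-\sigma^{-2}$ at each $\sigma$.

Let $D(\sigma)=(\sigma-1)^{-2}-2\sigma^{-2}$. It is positive on $[2,2b]$ because $2b<2+\sqrt2$. For $1<a<d$, define $\sigma(a)$ by
\[
\int_{s+1}^{\sigma(a)}D(\sigma)\,d\sigma=1-\frac1a,
\]
and pair $a$ with $a'=\sigma(a)-a$. There is a solution with $\sigma(a)<2.6$, since
\[
\int_{s+1}^{2.6}D-\Big(1-\frac1d\Big)=\frac1s-\frac1{1.6}+\frac2{2.6}-1>0.
\]
Thus $d<a'<1.6<b$, and the sums of these pairs have density at most $D$. With $\sigma=a+a'$ we have $a^2+a'^2\le2(\sigma-1)^2$, so
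\[
(a^2+a'^2)D(\sigma)\le2-4(1-1/\sigma)^2\le1.
\]
Hence $\frac{da'}{da}=\frac1{a^2D(\sigma)}-1\ge\frac{a'^2}{a^2}$, which shows that $a'$ has distribution at most $\mu$.

Let $\nu\le\mu$ be the unused measure on $(d,b)$, and take the pairs $(a,a)$ with measure $\nu/2$. Their sums lie in $(s+1,2b)$ and have density at most $\sigma^{-2}$. The total density is at most $D(\sigma)+\sigma^{-2}$, as required.
\end{proof}

Next we pass to harmonic masses. A \emph{group} is a pair $(A,G)$ of subsets of $\{1,\dots,t-1\}$. Its surplus is $\sum_{i\in A}\frac1i-\sum_{i\in G}\frac1i$.

\begin{lemma}\label{lem:groups}
For all large $t$ there are groups $(A_j,G_j)$, with the $A_j$ pairwise disjoint and the $G_j$ pairwise disjoint, whose surpluses lie in $[0,\frac1t]$ and add up to a value in $[c-\frac1t,c]$.
\end{lemma}
\begin{proof}
Fix $0<\eta<\frac1{12}$ with $(1-7\eta)(c_*-8\eta)>c$. Discard the patterns with a coordinate above $1/\eta$, which have measure at most $2\eta$. Classify the others into finitely many types, according to the intervals $I_r=(1+r\eta,1+(r+1)\eta]$ containing their coordinates.

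For a type of measure $\xi$, form $\lfloor(1-7\eta)\xi t\rfloor$ groups. For each coordinate $a$ or $a'$ in $I_r$, put in $A$ an index $i$ with $t/i\in I_r$. For the coordinate $g\in I_r$, put in $G$ an index $i$ with $t/i\in I_{r+3}$. An interval $I$ offers $t\mu(I)+O(1)$ indices, and $\mu(I_{r+3})\ge(1-6\eta)\mu(I_r)$. By \cref{lem:patterns}, for large $t$ no index need be used twice on either side.

The surplus of a group, multiplied by $t$, is smaller than that of any pattern of its type by between $0$ and $6\eta$. So each group has surplus in $[0,\frac1t]$. As $\lambda$ has total mass at most $1$, the surpluses add up to at least $(1-7\eta)(c_*-8\eta)-o(1)>c$. Now delete groups one at a time until the sum is at most $c$.
\end{proof}

Choose $t_0$ so that \cref{lem:groups} holds for $t>t_0$. For $t_0<t\le N$, let $p_t$ be the coarsening of $q$ with one state $\sum_{i\in A_j}1/i$ for each group, one state $1/i$ for each $i\ge t$, and one final state holding everything else. Let $S$ consist of $q$ and all the $p_t$.

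At step $i\le N$ we create a state of mass $1/i$. In $q$, and in $p_t$ for $t\le i$, we take it from the state $1/i$. In $p_t$ for $t>i$, we take it from the state of group $j$ if $i\in G_j$, and from the final state if $i$ is in no $G_j$.

Just before step $t$, the state of each group in $p_t$ retains its surplus, and the final state retains $c$ minus the total surplus. All these amounts lie in $[0,\frac1t]$. So no state is ever overdrawn, and the largest remaining state of $p_t$ at step $t$ is exactly $1/t$. For $t\le t_0$ the same is true of $q$, as $c<1$. Every step is therefore allowed by \cref{alg:greedy}, and we complete the run arbitrarily.
\end{proof}

\section{Greedy Coupling is a $\kappa\approx1.118$ Additive Approximation}\label{sec:main}
Our main result follows by integrating \cref{thm:char}.

\begin{theorem}\label{thm:main}
For every $S$ and every greedy coupling,
\[
H(\greed)\le H(\opt)+\kappa.
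\]
\end{theorem}
\begin{proof}
We start with the cost of the two weight functions.
\begin{claim}\label{claim:integral}
$\int_1^\infty\frac{v(x)+w(x)}{x^2}\,dx=c_*$.
\end{claim}
\begin{proof}
Integration by parts gives
\[
\int_1^\infty\frac{v(x)}{x^2}\,dx=\frac12+\int_{s+1/2}^{s+1}\frac{dx}x=\frac12+\ln\frac{2s+2}{2s+1}.
\]
Also, $\int_1^s(s-x)x^{-2}\,dx=s-1-\ln s$.
\end{proof}
Let $a$ and $g$ range over the positive masses of $\opt$ and $\greed$, and let $\varepsilon>0$ be smaller than all of them. Then
\begin{align}
&\big(H(\greed)-H(\opt)\big)\ln2\notag\\
&=\sum_a a\ln\frac a\varepsilon-\sum_g g\ln\frac g\varepsilon\label{step:mass}\\
&=\int_\varepsilon^\infty\Big(\sum_{a>y}a-\sum_{g>y}g\Big)\frac{dy}y\notag\\
&\le\sum_a\int_0^\infty v(a/y)\,dy+\sum_g\int_0^\infty w(g/y)\,dy\label{step:char}\\
&=\sum_a a\int_1^\infty\frac{v(x)}{x^2}\,dx+\sum_g g\int_1^\infty\frac{w(x)}{x^2}\,dx\notag\\
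&=c_*.\label{step:last}
\end{align}
Here \eqref{step:mass} uses $\sum a=\sum g=1$, \eqref{step:char} is \cref{thm:char}, and \eqref{step:last} is \cref{claim:integral}.
\end{proof}

The harmonic sets show that the constant is exact.

\begin{theorem}\label{thm:tight}
For every $\kappa'<\kappa$ there are a finite set $S$ and a greedy coupling with $H(\greed)>H(\opt)+\kappa'$.
\end{theorem}
\begin{proof}
Apply \cref{thm:harmonic} with a positive $c\in(\kappa'\ln2,c_*)$. The first $N$ greedy states equal the non-spare states of $q$. The other greedy states have total mass $c$, and each is at most $1/N$. Therefore
\[
\Phi(\greed)-\Phi(q)\ge c\ln N-c\ln(t_0/c).
\]
The total mass is $Z=\ln N+O(1)$, and $t_0$ does not depend on $N$. After normalizing, $H(\opt)\le H(q/Z)$. By \eqref{eq:normalize}, the loss is at least $c/\ln2-o(1)$ as $N\to\infty$.
\end{proof}

\section{The Largest-State Rule Can Lose More Than One Bit}\label{sec:rule}
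\Cref{thm:main} covers the largest-state rule, but the run in \cref{thm:tight} does not follow that rule. Here we adapt the harmonic sets to it.

\begin{theorem}\label{thm:rule}
There is a finite set $S$ on which the largest-state rule gives $H(\greed)>H(\opt)+1.013$.
\end{theorem}
\begin{proof}
Let $x_*=0.18208\ldots$ be the positive solution of $0.168+0.3x=\frac x{1-x}$. Let $\delta=0.22262\ldots$ be the common value of the two sides, and let $\alpha=1.048-2\delta=0.6027\ldots$.

\emph{The instance: }
Fix an even integer $R\ge800$, let $h$ be a large integer, and put $N=Rh$. Terms $o(1)$ refer to $h\to\infty$ with $R$ fixed, and are uniform in all indices. Start with the masses
\begin{equation}\label{eq:masses}
\frac1i\quad(10h<i\le N),\qquad\frac{0.3}j\quad(3h<j\le13h).
\end{equation}
Those of index at most $13h$ are called spare. Their total is $c+o(1)$, where
\[
c=\ln1.3+0.3\ln(13/3)=0.70226\ldots>1.013\ln2.
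\]
Obtain $q$ from \eqref{eq:masses} by cutting each spare mass into $40$ equal pieces. These pieces lie between $\frac1{2000h}$ and $\frac1{400h}$. For each integer $t\in[200h,N]$, obtain $p_t$ from \eqref{eq:masses} by merging masses $1/i$ as follows:
\begin{itemize}
\item Cut the indices in $(0.15t,0.192t]$ into consecutive blocks of seven. Merge each block into two pairs and one triple.
\item Merge the indices in $(\alpha t,t]$ in consecutive pairs.
\end{itemize}
The $O(1)$ leftover indices are not merged. Let $S$ consist of $q$ and all the $p_t$. These are coarsenings of $q$, and all their states are at most $\frac1{10h}$.

Number the steps of the algorithm $13h+1,13h+2,\dots$. Let $g_k$ be the mass created at step $k$, and let $L_k(p)$ be the largest remaining state of $p$ just before it. So $g_k=\min_{p\in S}L_k(p)$. Our goal is to show that $g_k=(1+o(1))/k$ for $k\le N/2$.

\emph{Counting entries: }
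The \emph{entries} of $p$ at step $k$ are its initial states, the \emph{remainders} $L_j(p)-g_j$ of the earlier steps, and $13h$ dummy values, namely $1/i$ for $i\le10h$ and $0.3/j$ for $j\le3h$. Deleting the dummy values and the earlier maxima $L_j(p)$ leaves the current states. The $k-1$ deleted values are all at least $L_k(p)$. Hence
\begin{equation}\label{eq:rank}
L_k(p)\text{ is the $k$-th largest entry of $p$ at step $k$.}
\end{equation}
For $j\le13h$, we set $g_j=1/j$ and $L_j(p_t)=1.3/j$. The entries of $p_t$ are then the remainders for all $1\le j<k$, together with the \emph{harmonic entries}, which are $1,\frac12,\dots,\frac1N$ after merging.

For $x\le N/t$, the number of harmonic entries of size at least $\frac1{xt}$ is $t\beta(x)+O(1)$. Here $\beta$ is non-decreasing, and $\beta(x)-x$ interpolates the following values linearly and equals $-\delta$ for $x\ge1$:
\begin{center}\small
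\begin{tabular}{c|cccccc}
$x$&$0$&$.05$&$.064$&$.075$&$.096$&$.15$\\\hline
$\beta(x)-x$&$0$&$0$&$.006$&$.006$&$.018$&$.018$
\end{tabular}\\[4pt]
\begin{tabular}{c|ccccc}
$x$&$.192$&$\alpha/2$&$1/2$&$\alpha$&$1$\\\hline
$\beta(x)-x$&$-.024$&$-.024$&$\delta-.048$&$\delta-.048$&$-\delta$
\end{tabular}
\end{center}
Indeed, the $0.006t$ triples appear evenly over $x\in[0.05,0.064]$ and the $0.012t$ pairs from the blocks over $[0.075,0.096]$. The other $(\delta-0.024)t$ pairs appear evenly over $[\alpha/2,1/2]$.

\begin{definition}
Let $V(x)=\beta(x)+0.3x$ on $[0,x_*]$ and $V(x)=\frac x{1-x}$ on $[x_*,1)$. This function is continuous with slope at least $0.3$. Let $X=V^{-1}$, and define $\tau(u)$ for $u>0$ by
\[
\frac1{\tau(u)}=\frac1{X(u)}-\frac1u.
\]
For $z<1$, let $\rho(z)$ be the length of $\{u>0:\tau(u)\le z\}$.
\end{definition}
At step $ut$, we will compare the largest state of $p_t$ with $\frac1{tX(u)}$ and the remainder with $\frac1{t\tau(u)}$. All the numerical facts we need are in the next lemma.

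\begin{lemma}\label{lem:cert}
\emph{(a)} $\tau(u)=u/0.3$ for $u\le0.065$, and $\tau(u)=1$ for $u\ge\delta$.

\emph{(b)} $\tau(u)\le\max(0.6,\,1-\delta+u)$ for $u\le\delta$.

\emph{(c)} $\beta(z)+\rho(z)\le V(z)$ for $0<z<1$.
\end{lemma}
\begin{proof}
Part (a) is immediate. Write $u=V(x)$, so that $\tau=x+\frac{x^2}{u-x}$. At the breakpoints $x=0.05$, $0.064$, $0.075$, $0.096$, $0.15$, the values of $u$ are $0.065$, $0.0892$, $0.1035$, $0.1428$, $0.213$.

For $x\le0.096$ we have $u\ge1.3x$, so $\tau\le0.416$. On $[0.096,0.15]$, $\tau$ is convex in $x$, and $\tau(0.213)=0.507\ldots$. Thus $\tau(u)<0.6$ for $u\le0.213$. For $0.213<u<\delta$ we have $X'=10/3$, so
\[
\tau'(u)=\tau^2\Big(\frac{10}{3x^2}-\frac1{u^2}\Big)\ge\frac73,
\]
using $\tau\ge x$ and $u\ge x$. As $\tau(\delta)=1$, this proves (b). It also shows that $\tau(u)>\frac12$ for $u\ge0.213$.

For (c), let $f(z)=\frac{z^2}{1-z}$.
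\begin{claim}\label{claim:numbers}
For $0.05\le x\le0.15$, we have $\tau>0.2$ and
\begin{align}
f(\tau)+0.024-u&\ge0,\label{eq:A}\\
f(\tau)-\tau+0.324-u&\ge0.\label{eq:B}
\end{align}
\end{claim}
\begin{proof}
For all real $\theta$ and $\omega$, completing a square gives
\begin{align*}
\tau&\ge\tau_\theta:=(1+\theta)^2x-\theta^2u,\\
f(\tau)&\ge(\omega^2-1)\tau-(\omega-1)^2.
\end{align*}
With $\omega=\sqrt2$ we get $f(\tau)-\tau>-0.172$. This proves \eqref{eq:B} for $x\le0.1$, where $u\le0.148$. In the other cases, substitute the second bound and then the first, with the parameters below. The resulting lower bound on the left side is affine in $(x,u)$, so it need only be checked at endpoints and breakpoints. Values are rounded down.
\begin{center}\small
\begin{tabular}{c|cc|c|cc}
&$\theta$&$\omega$&$x$&$\tau_\theta$&lower bound\\\hline
\eqref{eq:A}&$2.5$&$1.3$&$.05$&$.2062$&$.0113$\\
&&&$.064$&$.2265$&$.0010$\\
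&&&$.075$&$.2718$&$.0180$\\\hline
\eqref{eq:A}&$2$&$1.4$&$.075$&$.2610$&$.0110$\\
&&&$.096$&$.2928$&$.0022$\\
&&&$.15$&$.4980$&$.1290$\\\hline
\eqref{eq:B}&$2.15$&$1.53$&$.1$&$.3081$&$.0001$\\
&&&$.15$&$.5037$&$.0018$
\end{tabular}
\end{center}
The column $\tau_\theta$ also shows that $\tau>0.2$.
\end{proof}
If $z\le0.2$, we now know that $\rho(z)=0.3z$. So (c) is an equality for $z\le x_*$. On $[x_*,0.2]$ its left side has slope at most $1.3$, while $V'>1.4$.

If $0.2\le z\le\frac12$, then $\alpha>0.6$ gives
\[
V(z)-\beta(z)\ge F(z):=f(z)+0.024-(z-0.3)_+.
\]
The function $F$ is increasing on $(0,1)$, as $f'(0.3)>1$. Consider any $u$ with $\tau(u)\le z$, so that $u<0.213$. Either $u\le0.065<F(0.2)$, or $u\le F(\tau(u))$ by \cref{claim:numbers}. In both cases $u\le F(z)$, and so $\rho(z)\le F(z)$.

If $z\ge\frac12$, then $\beta(z)+\rho(z)\le(1-\delta)+\delta\le V(z)$.
\end{proof}

We now bound $g_k$ from both sides. In the next two lemmas, $K$ is a fixed multiple of $h$ with $13h\le K\le N/2$, and $L_j$ stands for $L_j(p_t)$. Ratios between $t$ and step numbers above $13h$ are bounded in terms of $R$. For $j\le13h$ we have $j/t\le0.065$, so $tL_j=1/X(j/t)$ exactly.

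\begin{lemma}\label{lem:lower}
If $g_j\le(1+o(1))/j$ for $j\le K$, then $g_k\ge(1-o(1))/k$ for $k\le\min(2K,N/2)$.
\end{lemma}
\begin{proof}
By \eqref{eq:rank}, $L_k(q)\ge1/k$. Fix $t$, and let $C$ be a large constant. We first show that for $j\le\min(K,\delta t)$,
\begin{equation}\label{eq:remlow}
t(L_j-g_j)\ge\frac1{\tau(j/t)}-o(1).
\end{equation}
This is exact for $j\le13h$. Suppose it holds up to $J$, and take $j\in(J,2J]$ in the stated range. Put $x=X(j/t)+C/t<0.2$. As $\beta(x)\ge0.8x$, we have $0.3xt\le j/2\le J$. By \cref{lem:cert}(a), the first $\lfloor0.3xt\rfloor$ remainders are at least $(1/x-o(1))/t$. With the harmonic entries, this gives $t\beta(x)+0.3xt-O(1)\ge j$ entries of at least that size. So $tL_j\ge1/X(j/t)-o(1)$ by \eqref{eq:rank}, and \eqref{eq:remlow} follows from the hypothesis on $g_j$. A bounded number of doublings of $J$ covers the range.

Now take $13h<k\le\min(2K,N/2)$. Put $x=(k+C)/t$ and $r=(x-\beta(x))_+$. We check that $r\le\min(\delta,0.4x)$, and that $\tau(u)\le x$ for $0<u\le r$:
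\begin{itemize}
\item If $x\le0.168$, then $r=0$.
\item If $0.168<x\le\alpha$, then $r\le0.024$ and $\tau(u)\le0.08$.
\item If $x>\alpha$, then $r=(\min(x,1)-1+\delta)_+$, and we apply \cref{lem:cert}(b).
\end{itemize}
In particular $rt\le k/2\le K$. By \eqref{eq:remlow}, the first $\lfloor rt\rfloor$ remainders are at least $(1-o(1))/k$. With the harmonic entries, this gives $t\beta(x)+rt-O(1)\ge k$ entries of at least that size. So $L_k(p_t)\ge(1-o(1))/k$ for every $t$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $g_j\ge(1-o(1))/j$ for $j\le K$, then $g_k\le(1+o(1))/k$ for $k\le K$.
\end{lemma}
\begin{proof}
For $k\le400h$, induction gives $L_k(q)=1/k$, since the spare pieces are at most $\frac1{400h}$ and the earlier remainders in $q$ are $o(1/h)$. Hence $g_k\le1/k$.

For $k>400h$, fix $\gamma\in(0,\frac12)$ and let $t=\lceil k/(1+\gamma)\rceil$. We show for $\ell=R,R-\frac12,\dots,\frac32$ in turn that
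\begin{equation}\label{eq:level}
tL_j\le\max\Big(\frac1{X(j/t)},\ell\Big)+o(1)\quad\text{for all }j\le k.
\end{equation}
The case $\ell=R$ holds because all states are at most $\frac1{10h}$. Suppose \eqref{eq:level} holds for $\ell+\frac12$. Since $tg_j\ge t/j-o(1)$ and $t/j\ge\frac12$, there is a positive $\varepsilon=o(1)$ with
\begin{equation}\label{eq:remup}
t(L_j-g_j)\le\max\Big(\frac1{\tau(j/t)},\ell\Big)+\varepsilon\quad\text{for all }j\le k.
\end{equation}
Given $13h<j\le k$, define $z<1$ by
\[
1/z=\max(1/X(j/t),\ell)+h^{-1/2}.
\]
By \eqref{eq:remup}, the remainder of step $i$ can exceed $(1/z+\varepsilon)/t$ only if $\tau(i/t)\le z$. As $\tau$ is piecewise rational, there are at most $t\rho(z)+O(1)$ such $i$. By \cref{lem:cert}(c), the number of entries exceeding $(1/z+\varepsilon)/t$ is at most
\[
tV(z)+O(1)\le j-\Omega(\sqrt h)<j.
\]
So $tL_j\le1/z+\varepsilon$ by \eqref{eq:rank}, which is \eqref{eq:level} for $\ell$.

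The case $\ell=\frac32$ gives \eqref{eq:remup} with $\ell=1$. By \cref{lem:cert}(a), at most $\delta t$ remainders exceed $(1+\varepsilon)/t$. At most $(1-\delta)t+O(1)$ harmonic entries do so. As $t+O(1)<k$, we obtain $g_k\le L_k\le(1+\varepsilon)(1+\gamma)/k$. This proves the lemma, because $\gamma$ was arbitrary.
\end{proof}

Starting from $K=13h$, a bounded number of alternate uses of \cref{lem:lower,lem:upper} gives $g_k=(1+o(1))/k$ for all $k\le N/2$.

It remains to compare entropies. Since $\greed$ and $q$ have the same total mass, we may compute $\Phi(\greed)-\Phi(q)$ by charging each mass $a$ the cost $a\ln\frac1{ha}$. The masses $g_k$ and $1/k$ for $13h<k\le N/2$ have the same total cost up to $o(1)$. The rest of $\greed$ has mass $c+\ln2+o(1)$, in states of size at most $(2+o(1))/N$. The rest of $q$ consists of the spare pieces, and of mass $\ln2+o(1)$ in states of size at least $1/N$. Therefore, for large $h$,
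\begin{align*}
\Phi(\greed)-\Phi(q)&\ge(c+\ln2)\ln\frac R2-\ln2\cdot\ln R\\
&\qquad-c\ln2000-o(1)\\
&\ge c\ln R-7.
\end{align*}
The total mass is $Z=\ln(R/13)+c+o(1)\le\ln R$, and after normalizing $H(\opt)\le H(q/Z)$. By \eqref{eq:normalize}, for large $R$ the loss is at least $(c-7/\ln R)/\ln2>1.013$ bits.
\end{proof}

\begin{thebibliography}{99}
\bibitem{kocaoglu17a} M.~Kocaoglu, A.~G. Dimakis, S.~Vishwanath, and B.~Hassibi, ``Entropic causal inference,'' in \emph{Proc. AAAI}, 2017.
\bibitem{kocaoglu17b} M.~Kocaoglu, A.~G. Dimakis, S.~Vishwanath, and B.~Hassibi, ``Entropic causality and greedy minimum entropy coupling,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{li21} C.~T. Li, ``Efficient approximate minimum entropy coupling of multiple probability distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, pp.~5259--5268, 2021.
\bibitem{dewitt23} C.~Schroeder de Witt, S.~Sokota, J.~Z. Kolter, J.~Foerster, and M.~Strohmeier, ``Perfectly secure steganography using minimum entropy coupling,'' in \emph{Proc. ICLR}, 2023.
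\bibitem{kovacevic15} M.~Kova\v{c}evi\'c, I.~Stanojevi\'c, and V.~\v{S}enk, ``On the entropy of couplings,'' \emph{Inf. Comput.}, vol.~242, 2015.
\bibitem{cicalese19} F.~Cicalese, L.~Gargano, and U.~Vaccaro, ``Minimum-entropy couplings and their applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.
\bibitem{rossi19} M.~Rossi, ``Greedy additive approximation algorithms for minimum-entropy coupling problem,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{compton22} S.~Compton, ``A tighter approximation guarantee for greedy minimum entropy coupling,'' in \emph{Proc. IEEE ISIT}, 2022, arXiv:2203.05108.
\bibitem{shkel23} Y.~Y. Shkel and A.~K. Yadav, ``Information spectrum converse for minimum entropy couplings and functional representations,'' in \emph{Proc. IEEE ISIT}, 2023, arXiv:2305.05745.
\bibitem{compton23} S.~Compton, D.~Katz, B.~Qi, K.~Greenewald, and M.~Kocaoglu, ``Minimum-entropy coupling approximation guarantees beyond the majorization barrier,'' in \emph{Proc. AISTATS}, PMLR 206, pp.~10445--10469, 2023.
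\bibitem{compton25} S.~Compton, ``Efficient $\varepsilon$-approximate minimum-entropy couplings,'' arXiv:2509.19598, 2025.
\bibitem{wang26} H.~Wang, ``The approximation complexity of minimum-entropy and concave-cost couplings,'' arXiv:2612.12535, 2026.
\bibitem{johnson74} D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham, ``Worst-case performance bounds for simple one-dimensional packing algorithms,'' \emph{SIAM J. Comput.}, vol.~3, no.~4, 1974.
\end{thebibliography}

\end{document}
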